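\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{Gluon density from the Berger-Block-Tan structure function $F_2$\\ beyond the leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the evolution equation of the structure function $F_2$ for the gluon density at an arbitrary fixed order of perturbation theory, taking $F_2$ in the Berger-Block-Tan form. At the next-to-leading order we give the small-$x$ asymptotics in closed form and prove it for all $\alpha_s\le\pi/10$. The $\ln^2(1/x)$ behavior survives, but its coefficient is $-4/9$ times that of $F_2$ divided by the average squared quark charge. At small coupling the same holds in the next order, while in all higher orders the gluon density violates the Froissart bound by a power of $1/x$.
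\end{abstract}

\maketitle

Cross sections at the LHC and in cosmic neutrino scattering depend on the gluon density $G=xf_g(x,Q^2)$ at very small Bjorken $x$. The most direct access to this density is through the scaling violation of the deep inelastic structure function (SF) $F_2(x,Q^2)$.

Berger, Block and Tan (BBT) \cite{BBT} fitted $F_2$ by a quadratic polynomial in $\ln(1/x)$, the fastest growth compatible with the Froissart bound \cite{Froissart}. The fit was updated in \cite{BDHM,BDH}. At the leading order (LO) the evolution equation of $F_2$ can be solved exactly for $G$ \cite{BDM}. Chernikova and Kotikov \cite{CK} showed that the BBT form then gives a gluon density of the same form, with a positive leading term, and found its coefficients (see also \cite{Kotikov}).

Less is known in higher orders. There are approximate relations based on a power-like ansatz \cite{KP96}, and a numerical inversion method \cite{Block}. Kaptari {\it et al.} \cite{KKCZ} wrote down the equation at the next-to-leading order (NLO) and assumed that the gluon density keeps its LO form. They went on to the longitudinal SF $F_L$, treating the small-$x$ pole of the kernel by one iteration and an approximate resummation. Boroun, Durand and Ha \cite{BDH26}, extending \cite{Lappi}, recently expressed $G$ through $F_2$ and $F_L$ to $O(\alpha_s^2)$, but used the evolution equation only at LO.

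Here we solve the equation at any order N$^k$LO, without expanding the solution in the coupling. The result is Eqs.~(\ref{sol}) and (\ref{Bm}). Its behavior is governed by the complex zeros of the gluon kernel. At NLO we prove that these zeros are harmless for $\alpha_s\le\pi/10$, which covers $Q^2\gtrsim4$~GeV$^2$, and obtain the explicit formulas (\ref{BNLO}). For every $k$ we then find the solution at small coupling, Eq.~(\ref{scal}), and show that it obeys the Froissart bound if and only if $k\le2$. The positive, Froissart-bounded gluon density of \cite{CK} turns out to be special to the LO.

{\bf 1.}
We take $f$ massless flavors with average squared charge $e$ and, as in \cite{CK,KKCZ}, neglect the nonsinglet part of $F_2$. We put $a_s=\alpha_s/4\pi$, $C_A=3$, $C_F=4/3$ and $n=1+\omega$. A prime means $d/d\ln Q^2$. Let $M_2$, $M_s$ and $M_g$ be the moments $\int_0^1dx\,x^{\omega-1}(\ldots)$ of $F_2$, of the singlet quark density $xf_s$ and of $G$. In the $\overline{\rm MS}$ scheme
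\be
M_2=e\,(C_sM_s+C_gM_g),\qquad M_a'=\sum_{b=s,g}P_{ab}M_b ,
\ee
where $C_a$ are the coefficient functions and $P_{ab}=-\gamma_{ab}/2$ are the moments of the splitting functions. Eliminating $M_s$ gives
\bea
&&M_2'=K_sM_2+eK_gM_g, \label{main}\\
&&K_s=P_{ss}+\frac{C_s'+C_gP_{gs}}{C_s},\qquad
K_g=C_g'+C_sP_{sg}+C_g(P_{gg}-K_s). \label{K}
\eea
By N$^k$LO we mean Eq.~(\ref{main}) with
\be
K_a=\sum_{i=0}^k a_s^{i+1}K_a^{(i)}(\omega).
\ee
For $k=0$ and $k=1$ these are the equations of \cite{CK} and \cite{KKCZ}. Following those papers, we regard (\ref{main}) as the definition of $G$ and impose no separate evolution equation on it. At LO
\be
K_g^{(0)}=2fp,\qquad p=\frac{n^2+n+2}{n(n+1)(n+2)},\qquad K_s^{(0)}=\frac{10-16\zeta_2}{3}\,\omega+O(\omega^2).
\ee
Note that $p$ has no zeros in $\re\omega>-1$.

{\bf 2.}
We use three known properties of the kernels. For $i\le2$ they are contained in the explicit calculations \cite{NLO,NNLO}. For higher $i$ we rely on the all-order results cited below.

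(a) The functions $K_a^{(i)}$ are analytic in $\re\omega>-1$, apart from a pole at $\omega=0$ of order at most $i$ \cite{CH}.

(b) The leading poles were found by Catani and Hautmann \cite{CH}. They come from $P_{sa}+C_gP_{ga}$ and coincide with those of the quark anomalous dimensions in the DIS scheme. For $i\ge1$,
\be
K_g^{(i)}=\frac{4f}{3}\,c_i\Bigl(\frac{12}{\omega}\Bigr)^i+O(\omega^{1-i}),\qquad
K_s^{(i)}=\frac49K_g^{(i)}+O(\omega^{1-i}),
\label{poles}
\ee
where $4/9=C_F/C_A$ and
\be
c_0=1,\quad c_1=\frac{13}{6},\quad c_2=\frac{71}{18}-\zeta_2,\quad
c_3=\frac{233}{27}-\frac{13}{6}\zeta_2+\frac83\zeta_3 .
\label{ci}
\ee
The coefficients $c_4\approx14.9$ and $c_5\approx29.2$ are also positive. The full series is
\bea
&&\sum_{i\ge0}c_iy^{-i}=h(\gamma)R(\gamma),\qquad y=\chi(\gamma)\equiv2\Psi(1)-\Psi(\gamma)-\Psi(1-\gamma),\label{hR}\\
&&h=\frac{3(2+3\gamma-3\gamma^2)}{2(3-2\gamma)}\,\frac{\Gamma^3(1-\gamma)\Gamma^3(1+\gamma)}{\Gamma(2-2\gamma)\Gamma(2+2\gamma)},\nonumber\\
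&&R=\left[\frac{\Gamma(1-\gamma)\,\chi}{\Gamma(1+\gamma)\,(-\gamma\,d\chi/d\gamma)}\right]^{1/2}
\exp\left[\gamma\Psi(1)+\int_0^\gamma dt\,\frac{\zeta_2-\Psi^{(1)}(1-t)}{\chi(t)}\right],\nonumber
\eea
on the branch $\gamma\simeq1/y$, with $\Psi^{(1)}$ the trigamma function.

(c) At large $n$, with $\ell=\ln n$, the leading logarithms are \cite{Vogt}
\be
C_s\simeq e^{2C_Fa_s\ell^2},\quad P_{sg}\simeq\frac{2fa_s}{n}{\cal B},\quad
C_g\simeq\frac{f\,(C_s{\cal B}-e^{2C_Aa_s\ell^2})}{2(C_A-C_F)\,n\ell},
\ee
and $P_{gg}-P_{ss}\simeq-4(C_A-C_F)a_s\ell$. Here ${\cal B}$ is a power series in $a_s\ell^2$. To this accuracy $K_g\simeq C_sP_{sg}+C_g(P_{gg}-P_{ss})$, so ${\cal B}$ cancels and $K_g\simeq(2fa_s/n)e^{2C_Aa_s\ell^2}$. Hence, for $|\omega|\to\infty$ in $\re\omega>-1$,
\be
\frac{K_g^{(i)}}{K_g^{(0)}}=\frac{(6\ln^2\omega)^i}{i!}\,[1+o(1)],\qquad K_s^{(i)}=O(\ln^{2i+1}|\omega|).
\label{large}
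\ee

{\bf 3.}
For $x\le x_P$ the BBT structure function is
\be
F_2=(1-x)\sum_{m=0}^2A_m(Q^2)L^m,\qquad L=v+\ln(1-x),\qquad v=\ln\frac{x_0}{x},
\ee
where $x_0=x_P/(1-x_P)$, $A_0$ is a constant, and $A_{1,2}$ are quadratic in $\ln Q^2$ \cite{BDHM}. From the fit we need only that $A_2>0$ and $A_2'>0$ in the perturbative region.

For $x_P\le x\le1$ we allow any smooth continuation that matches the value and the slope at $x_P$, and vanishes together with its slope at $x=1$. An example is given in \cite{BDM}. The same conditions are required of $F_2'$. Fix $0<\delta<1$. Three integrations by parts show that $\omega^3M_2$ and $\omega^3M_2'$ are analytic and bounded in $\re\omega\ge-\delta$, and near the origin
\be
M_2=x_0^\omega\left[\frac{2A_2}{\omega^3}+\frac{A_1}{\omega^2}+\frac{A_0}{\omega}+O(1)\right].
\label{M2}
\ee
The same holds for $M_2'$ with $A_m\to A_m'$. Only these properties are used below, so the results also apply to the fit of \cite{BDH}.

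Equation (\ref{main}) gives
\be
eM_g=\frac{M_2'-K_sM_2}{K_g}=-\frac49M_2+\frac{M_2'-DM_2}{K_g},\qquad D\equiv K_s-\frac49K_g .
\label{Mg}
\ee
By (\ref{large}) there is a number $\Omega$, independent of $a_s$, such that all the ratios $K_g^{(i)}/K_g^{(0)}$ with $i\le k$ have a positive real part for $|\omega|\ge\Omega$. Therefore
\be
|K_g|\ge a_s|K_g^{(0)}|\qquad(|\omega|\ge\Omega,\ \re\omega\ge-\delta).
\label{lower}
\ee
It follows that $K_g$ has finitely many zeros $\omega_j$ in $\re\omega\ge-\delta$, and that $M_g=O(|\omega|^{-2}\ln^{2k+1}|\omega|)$.

The inverse Mellin integral along a line to the right of all the poles thus converges absolutely and vanishes for $x\ge1$. It is the only continuous solution of (\ref{main}) that grows at most as a power of $1/x$. We choose $\delta$ so that no zero lies on $\re\omega=-\delta$, and move the contour to that line. For any coupling this gives
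\be
G=\mathop{\rm Res}_{\omega=0}\,x^{-\omega}M_g+\sum_{\omega_j\ne0}\mathop{\rm Res}_{\omega=\omega_j}x^{-\omega}M_g+O(x^\delta).
\label{sol}
\ee
A simple zero contributes $x^{-\omega_j}(M_2'-K_sM_2)/(e\,dK_g/d\omega)$, evaluated at $\omega_j$.

Suppose that $c_k\ne0$, as is the case at least for $k\le5$. Then
\be
\frac{1}{K_g}=\sum_{i\ge0}U_i\omega^i,\qquad \frac{K_s}{K_g}=\sum_{i\ge0}V_i\omega^i
\ee
are regular at the origin. By (\ref{M2}), the first term of (\ref{sol}) is $\sum_{m=0}^2B_mv^m$, with
\be
eB_m=\sum_{j=m}^2\frac{j!}{m!}\left(U_{j-m}A_j'-V_{j-m}A_j\right).
\label{Bm}
\ee
For $k=0$ this is the expansion of \cite{CK}, whose leading coefficient is
\be
eB_2=b\equiv\frac{3A_2'}{4fa_s}>0 .
\ee
For $k\ge1$, Eq.~(\ref{poles}) gives $U_0=0$ and $V_0=4/9$, so that
\be
eB_2=-\frac49A_2 .
\label{B2}
\ee
This coefficient depends neither on the order, nor on the coupling, nor on $A_2'$. The ratio $-4/9$ is familiar from the ``$-$'' component of the small-$x$ solution of the evolution equations \cite{KP99}. Here it is forced on the leading logarithm of the whole density.

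Consequently, for $k\ge1$ and $c_k\ne0$, at no value of the coupling can $G$ be both nonnegative at small $x$ and bounded by a power of $\ln(1/x)$. If it were, the integral defining $M_g$ would converge for all $\omega>0$ and stay bounded below as $\omega\to+0$. But (\ref{Mg}) gives $eM_g\simeq-8A_2/(9\omega^3)$.

{\bf 4.}
We now make the NLO solution explicit. With $C_a^{(1)}$ the one-loop coefficient functions and $\beta_0=11-2f/3$, Eq.~(\ref{K}) gives
\bea
K_g^{(1)}&=&P_{sg}^{(1)}+C_s^{(1)}P_{sg}^{(0)}+C_g^{(1)}\bigl(P_{gg}^{(0)}-P_{ss}^{(0)}-\beta_0\bigr)\equiv2f\kappa,\nonumber\\
K_s^{(1)}&=&P_{ns}^{(1)+}+P_{ps}^{(1)}+C_g^{(1)}P_{gs}^{(0)}-\beta_0C_s^{(1)} .
\eea
We insert the moments of \cite{NLO}, continued from even $n$, and take partial fractions. In terms of the harmonic sums $S_1(n)=\Psi(n+1)-\Psi(1)$ and $S_2(n)=\zeta_2-\Psi^{(1)}(n+1)$,
\bea
\kappa&=&p\Bigl[6S_1^2(n)+\frac23S_2(n)-6S_2(n/2)\Bigr]+T\,S_1(n)+Z,\label{kappa}\\
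T&=&-\frac{8}{n-1}+\frac{26}{3n}+\frac{48}{(n+1)^2}-\frac{80}{n+1}+\frac{94}{n+2},\nonumber\\
Z&=&\frac{76}{3(n-1)}-\frac{64}{3n^3}-\frac{4}{3n^2}-\frac{181}{3n}
-\frac{56}{3(n+1)^3}+\frac{48}{(n+1)^2}+\frac{10}{3(n+1)}\nonumber\\
&&-\frac{48}{(n+2)^3}-\frac{16}{(n+2)^2}+\frac{109}{3(n+2)} .\nonumber
\eea
Up to $O(\omega^2)$ terms, the expansions at the origin are
\bea
p&=&\frac23-\frac{13}{18}\omega,\qquad
\kappa=\frac{52}{3\omega}-\frac{164}{3}+\Bigl(\frac{1090}{9}+\frac{34}{3}\zeta_2-\frac{172}{9}\zeta_3\Bigr)\omega,\nonumber\\
P_{ns}^{(1)+}&=&-\frac49(13-12\zeta_2+8\zeta_3)
+\Bigl(-\frac{416}{9}-\frac{952}{9}\zeta_2+\frac{328}{3}\zeta_3+\frac{16}{3}\zeta_4\Bigr)\omega\nonumber\\
&&+f\Bigl(\frac{80}{27}+\frac{160}{27}\zeta_2-\frac{64}{9}\zeta_3\Bigr)\omega,\nonumber\\
P_{ps}^{(1)}&=&\frac{4f}{3}\Bigl[\frac{80}{9\omega}-\frac{634}{27}+\frac{793}{18}\omega\Bigr],\qquad
C_s^{(1)}=\Bigl(8\zeta_2-\frac{16}{3}\zeta_3-\frac{34}{3}\Bigr)\omega,\nonumber\\
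C_g^{(1)}P_{gs}^{(0)}&=&\frac{4f}{3}\Bigl[\frac{8}{3\omega}-\frac{50}{9}-\frac{16}{3}\zeta_2
+\Bigl(\frac{203}{27}+\frac{88}{9}\zeta_2+\frac{16}{3}\zeta_3\Bigr)\omega\Bigr].
\eea
As a check, $\kappa/p=26/\omega-323/6+O(\omega)$ agrees with Eq.~(59) of \cite{KKCZ}.

The pole cancels in $D=D_0+D_1\omega+O(\omega^2)$, and
\bea
D_0&=&-\frac{16f}{27}a_s+a_s^2\Bigl[-\frac49(13-12\zeta_2+8\zeta_3)+f\Bigl(\frac{800}{81}-\frac{64}{9}\zeta_2\Bigr)\Bigr],\nonumber\\
D_1&=&a_s\Bigl[\frac{10-16\zeta_2}{3}+\frac{52f}{81}\Bigr]
+a_s^2\Bigl[\frac{706}{9}-\frac{1744}{9}\zeta_2+168\zeta_3+\frac{16}{3}\zeta_4\nonumber\\
&&+f\Bigl(-\frac{1174}{27}+\frac{128}{9}\zeta_2+\frac{1088}{81}\zeta_3\Bigr)\Bigr].
\eea
We also have
\be
\frac{1}{K_g}=\frac{3\omega}{104fa_s^2}\Bigl[1-\frac{1-82a_s}{26a_s}\,\omega+O(\omega^2)\Bigr].
\ee
With $W_m=A_m'-D_0A_m$, Eq.~(\ref{Mg}) then yields the NLO coefficients
\bea
eB_2&=&-\frac49A_2,\qquad eB_1=-\frac49A_1+\frac{3W_2}{52fa_s^2},\nonumber\\
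eB_0&=&-\frac49A_0+\frac{3}{104fa_s^2}\Bigl[W_1-2D_1A_2-\frac{1-82a_s}{13a_s}\,W_2\Bigr].
\label{BNLO}
\eea

{\bf 5.}
The polynomial with coefficients (\ref{BNLO}) is the asymptotics of $G$ provided that all the other terms in (\ref{sol}) decay. We now prove that, at NLO,
\be
\re(\omega K_g)>0\qquad\mbox{for }\re\omega\ge0,\quad 0<a_s\le1/40 .
\label{free}
\ee

Put $H=\omega(40p+\kappa)$, so that $\omega K_g=2fa_s[a_sH+(1-40a_s)\,\omega p]$. The function
\be
\omega p=\int_0^1dx\,(1-x^\omega)(1-4x+6x^2)
\ee
has a nonnegative real part in $\re\omega\ge0$, since $1-4x+6x^2>0$. The function $H$ is analytic there and behaves as $6\ln^2\omega$ at infinity. By the minimum principle it is enough to show that $\re H>0$ on the imaginary axis.

On circles of half-integer radius, $\kappa=O(|\omega|^{-1}\ln^2|\omega|)$. Hence $40p+\kappa$ is the sum of its principal parts,
\be
40p+\kappa=\frac{52}{3\omega}+\sum_{j\ge1}\sum_{i=1}^3\frac{r_{ji}}{(\omega+j)^i}.
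\ee
These follow from (\ref{kappa}). At $n=-m+\epsilon$, $m\ge1$, one has $S_1=-1/\epsilon+S_1(m-1)+[\zeta_2+S_2(m-1)]\epsilon+\ldots$ and $S_2=-1/\epsilon^2-S_2(m-1)+\ldots$, and also $S_2(-1/2)=-2\zeta_2$. The first three poles have
\be
\begin{array}{c|ccc}
j&r_{j1}&r_{j2}&r_{j3}\\ \hline
1&-61/3&-4/3&-64/3\\
2&\ 48\zeta_2-182\ &\ 400/3\ &\ -232/3\\
3&104-24\zeta_2&-90&32/3
\end{array}
\ee
For $j=m+1\ge4$ we have $r_{j3}=0$ and
\be
r_{j2}=\sigma_mp,\qquad r_{j1}=\sigma_m\frac{dp}{dn}-12p\,S_1(m-1)-T .
\label{rj}
\ee
Here $p$, $dp/dn$ and $T$ are taken at $n=-m$, and $\sigma_m=16/3$ for odd $m$, $88/3$ for even $m$.

Let $\omega=i\tau$ and $u_j=\tau^2/(j^2+\tau^2)$. Then $\re H=52/3+\sum_jH_j$, where
\be
H_j=u_j\Bigl[r_{j1}+\frac{2r_{j2}}{j}(1-u_j)+\frac{r_{j3}}{j^2}(1-u_j)(3-4u_j)\Bigr].
\ee
With $s=u_2$, the first three terms satisfy
\bea
&&\frac{52}{3}+H_1=\varphi(u_1)\equiv\frac{52}{3}-87u_1+152u_1^2-\frac{256}{3}u_1^3,\nonumber\\
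&&H_2\ge-27.71s+2s^2-\frac{232}{3}s^3,\qquad H_3\ge8u_3+51.7u_3^2 .
\eea
For $j\ge4$ we have $r_{j2}<0$, so $H_j\ge w_ju_j$ with $w_j=r_{j1}+2r_{j2}/j$. Equation (\ref{rj}) gives
\be
w_4,\ldots,w_{10}\ \ge\ 54.7,\ \ 11.5,\ \ 16.5,\ \ 8.8,\ \ 10,\ \ 6.8,\ \ 7.3 .
\ee
All further $w_j$ are positive. Indeed, for $m\ge10$ one has $p<0$, $T<0$, $|dp/dn|\le2|p|/(m-2)$ and $S_1(m-1)>2$. Thus $w_j>|p|\,[24-(88/3)(2/8+2/11)]>0$.

For $j\ge3$, the function $u_j=(4s/j^2)/[1-(1-4/j^2)s]$ has positive Taylor coefficients in $s$. We add the lower bounds for $H_2,\ldots,H_{10}$ and expand. The coefficients of $s,\ldots,s^7$ are, to one decimal, $-4.8$, $29.5$, $-52.7$, $19.8$, $15.2$, $11.5$, $8.7$, and the rest are positive. Hence
\be
\re H\ge\varphi(u_1)+E(s),\qquad E=-5s+29s^2-53s^3+19s^4+15s^5+11s^6+8s^7,
\ee
where $u_1=4s/(1+3s)$ and $0\le s<1$. In terms of $\eta=u_1-1/2$,
\be
\varphi=\frac76+\eta+24\eta^2-\frac{256}{3}\eta^3 .
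\ee

Consider first $s\le1/2$, that is, $\eta\le3/10$. For $\eta\le0$ we have $\varphi\ge7/6-1/96$. For $0\le\eta\le3/10$ we have $1+24\eta-256\eta^2/3>0$, so $\varphi\ge7/6$. In both cases $\varphi>1$. Also $29-53s+19s^2\ge29/4$, which gives $E\ge-5s+29s^2/4>-1$.

For $s\ge1/2$ the function $\varphi$ decreases. The function $E$ increases, because its first three derivatives are positive at $s=1/2$ and its fourth derivative has positive coefficients. It remains to compare endpoint values:
\be
\begin{array}{c|c|c}
s&\varphi\mbox{ at the right end}&E\mbox{ at the left end}\\ \hline
{[1/2,\,2/3]}&\varphi(8/9)>0.16&1/64\\
{[2/3,\,7/9]}&\varphi(14/15)>-0.84&>1.01\\
{[7/9,\,1]}&\varphi(1)=-3&>3.75
\end{array}
\ee
The sum is positive in every row, which proves (\ref{free}).

All the zeros in (\ref{sol}) therefore have $\re\omega_j<0$. For every $\alpha_s\le\pi/10$ the NLO gluon density is
\be
G=B_2v^2+B_1v+B_0+O(x^\varepsilon),\qquad\varepsilon>0,
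\ee
with the coefficients (\ref{BNLO}). It obeys the Froissart bound and tends to $-\infty$.

The negative term takes over only at extremely small $x$. For example, with $f=4$, $a_s=0.02$ and $A_2'/A_2=0.35$, the second term of $B_1$ is about $30$ times $|B_2|$. The exponent $\varepsilon$ can be small, so at accessible $x$ the residues at $\omega_j$ in (\ref{sol}) should be kept.

The change of sign also appears in an observable. In the NLO relation $M_L=K_{Ls}M_2+eK_{Lg}M_g$ for $F_L$, the LO values at $\omega=0$ are $K_{Ls}=8a_s/3$ and $K_{Lg}=4fa_s/3$. The NLO poles are $-16fa_s^2/(9\omega)$ times $C_F$ and $C_A$, respectively \cite{CH,KKCZ}. By (\ref{Mg}),
\be
M_L=\Bigl(K_{Ls}-\frac49K_{Lg}\Bigr)M_2+\frac{K_{Lg}}{K_g}\,(M_2'-DM_2).
\ee
The first bracket is regular at the origin, and $K_{Lg}/K_g\to-2/13$ there. With (\ref{free}) we obtain
\be
\lim_{x\to0}\frac{F_L}{v^2}=-\frac{2}{13}A_2'+\Bigl[\Bigl(\frac83-\frac{80f}{117}\Bigr)a_s+O(a_s^2)\Bigr]A_2 ,
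\ee
which is negative for $f\ge4$ and small coupling.

{\bf 6.}
We turn to an arbitrary order $k$ and small $a_s$. Take $\delta=1/2$ and define
\be
\bar a=12a_s,\qquad\xi=\bar av,\qquad\Pi_k(y)=\sum_{i=0}^kc_iy^{k-i},\qquad
N=\sup_{\re\omega\ge-\delta}|\omega|^3\Bigl(|M_2|+\frac{|M_2'|}{a_s}\Bigr).
\ee
We assume that $N/(b+4A_2/9)$ stays bounded as $a_s\to0$. This is true at fixed $Q^2$. It is also true for the running coupling at $Q^2\to\infty$ if the continuation of $F_2$ to $x>x_P$ is quadratic in $\ln Q^2$, since $N$, $b$ and $A_2$ then all grow as $\ln^2Q^2$.

By property (a), $|K_g^{(i)}/K_g^{(0)}|\le{\rm const}\cdot|\omega|^{-i}$ for $|\omega|\le\Omega$. Together with (\ref{lower}), this gives a constant $Y$ such that $|K_g|\ge a_s|K_g^{(0)}|/2$ whenever $|\omega|\ge Y\bar a$ and $\re\omega\ge-\delta$. We take $Y$ larger than the moduli of all the roots of $\Pi_k$. For $\omega=\bar ay$ and $|y|\le Y$, Eq.~(\ref{poles}) gives
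\be
y^kK_g=\frac{4fa_s}{3}\bigl[\Pi_k(y)+O(a_s)\bigr],\qquad
y^kD=-\frac{16fa_s}{27}\bigl[y^k+O(a_s)\bigr].
\label{inner}
\ee
By Rouch\'e's theorem, the values $\omega_j/\bar a$ approach the roots of $\Pi_k$ as $a_s\to0$, and every nonzero root is approached.

Cauchy's estimate gives $\omega^3M_2=2A_2+O(N\omega)$ and $\omega^3M_2'=2A_2'+O(a_sN\omega)$. Hence, for $y$ in the disk and bounded away from zero,
\be
M_2'-DM_2=\frac{8fa_s}{3\omega^3}\Bigl[b+\frac49A_2+O(a_sN)\Bigr].
\label{num}
\ee
The residues in (\ref{sol}) add up to an integral over the circle $|y|=Y$. The line $\re\omega=-\delta$ contributes $O(Nx^\delta)$. Inserting (\ref{inner}) and (\ref{num}) into (\ref{Mg}), we find for $v>0$
\bea
&&eG=v^2\Bigl[\Bigl(b+\frac49A_2\Bigr)\Phi_k(\xi)-\frac49A_2\Bigr]+O\Bigl(\frac{N}{a_s}\,e^{Y\xi}\Bigr),\label{scal}\\
&&\Phi_k(\xi)=\frac{2}{\xi^2}\oint_{|y|=Y}\frac{dy}{2\pi i}\,\frac{y^{k-3}e^{\xi y}}{\Pi_k(y)} .\nonumber
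\eea
At fixed $\xi$ the error is $O(a_s)$ relative to $bv^2+A_2v^2$.

Since $\Phi_k(0)=1$, Eq.~(\ref{scal}) reduces to the LO result $eG=bv^2$ for $\xi\ll1$. A strict expansion of the solution in $a_s$ would keep only the first Taylor terms of $\Phi_k$, and would produce a spurious growth $v^{k+2}$. The lowest functions are $\Phi_0=1$ and
\be
\Phi_1=\frac{2\,(e^{-c_1\xi}-1+c_1\xi)}{c_1^2\xi^2},\qquad
\Phi_2=\frac{2}{c_2\xi^2}\Bigl[1-e^{-\mu\xi}\Bigl(\cos\nu\xi+\frac{\mu}{\nu}\sin\nu\xi\Bigr)\Bigr],
\ee
with $\mu=13/12$ and $\nu^2=133/48-\zeta_2$.

The roots of $\Pi_2$ are $-\mu\pm i\nu$. At NNLO and small coupling, all the terms with $\omega_j\ne0$ in (\ref{sol}) therefore decay. The density $G$ is again the polynomial (\ref{Bm}), with leading coefficient (\ref{B2}), up to a positive power of $x$.

For $k\ge3$ the situation is different, as a Routh-Hurwitz argument shows. For a series $X=1+X_1z+X_2z^2+\ldots$ put $\Delta(X)=X_1X_2-X_3$. Multiplying out gives
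\be
\Delta(X\tilde X)=\Delta(X)+\Delta(\tilde X)+X_1\tilde X_1(X_1+\tilde X_1).
\ee
If all the roots of $\Pi_k$ had $\re y\le0$, then $\sum_{i\le k}c_iz^i$ would be a product of factors of degree at most two with nonnegative coefficients. Its $\Delta$ would then be nonnegative. But (\ref{ci}) gives, for every $k\ge3$,
\be
\Delta=c_1c_2-c_3=-\frac1{12}-\frac83\zeta_3<0 .
\ee
So $\Pi_k$ has a root $y_*$ with $\re y_*>0$. For $k=3$ it is $y_*\approx0.19\pm1.79i$.

At small $a_s$, the kernel $K_g$ then has a zero $\omega_*=\bar a[y_*+o(1)]$. The numerator (\ref{num}) does not vanish there, so $M_g$ has a pole. It follows that
\be
\limsup_{x\to0}\,x^\lambda|G(x,Q^2)|=\infty\qquad\mbox{for all }\lambda<\re\omega_*,
\ee
since otherwise $M_g$ would be analytic in $\re\omega>\lambda$. The Froissart bound is thus violated by a power at every order $k\ge3$.

If $c_1,\ldots,c_k$ are positive, as they are for $k=3,4,5$, then $K_g$ has no positive real zeros. In that case $G$ also changes sign infinitely often. This follows from Landau's theorem \cite{Widder}: the Laplace transform of a function that is eventually of one sign is singular at the real point of its line of convergence.

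Summing all orders does not restore the LO behavior. The series (\ref{hR}) converges at large $|y|$. Hence $\Phi_k$ tends, as $k\to\infty$, to an entire function $\Phi_\infty$, and for large $y$
\be
\frac12\int_0^\infty d\xi\,e^{-\xi y}\,\xi^2\Phi_\infty(\xi)=\frac{1}{y^3h(\gamma)R(\gamma)} .
\label{Lap}
\ee
The right-hand side is analytic and positive for $y>4\ln2$, where $0<\gamma<1/2$. Since $d\chi/d\gamma$ has a simple zero at $\gamma=1/2$, it vanishes as $(y-4\ln2)^{1/4}$ at the endpoint.

Because of this singularity, $\Phi_\infty$ is not $O(e^{\lambda\xi})$ for any $\lambda<4\ln2$. Moreover, $\Phi_\infty$ takes negative values, and at those $\xi$ the bracket in (\ref{scal}) is negative. Indeed, if $\Phi_\infty\ge0$, Landau's theorem would extend (\ref{Lap}) to all $y>4\ln2$. The left-hand side would be a positive decreasing function of $y$, and could not vanish at the endpoint. In this argument the limit $a_s\to0$ is taken before $k\to\infty$.

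{\bf Conclusion}
We have expressed the gluon density through the BBT structure function at any fixed order, Eqs.~(\ref{sol}) and (\ref{Bm}). At NLO the coefficients (\ref{BNLO}) are explicit and give the true asymptotics for all $\alpha_s\le\pi/10$. This establishes the $\ln^2(1/x)$ form that was assumed in \cite{KKCZ}, but with the opposite sign of the leading term.

At small coupling the density is Froissart bounded exactly at LO, NLO and NNLO, and among these orders it is asymptotically positive only at LO. The LO formulas thus describe the region $\alpha_s\ln(1/x)\ll1$, and Eq.~(\ref{scal}) continues them to finite values of this product. To keep both a Froissart-bounded $F_2$ of the BBT type and a positive, Froissart-bounded gluon density, it is not enough to add a nonlinear term to the gluon equation, as proposed at LO in \cite{CK,Kotikov}. The equation for $F_2$ must be modified as well.

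For $k\ge2$ we have located the zeros of the kernel only at sufficiently small coupling. An explicit range like (\ref{free}) would require the same analysis of the full three-loop kernel. This, and the inclusion of heavy quark masses, are natural next steps.

\end{document}
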